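# Exact Stationary States of Random Copying on Arbitrary Directed Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all the stationary regimes of random copying (the voter model) conditioned on the coexistence of $k$ states, on any strongly connected network with $n$ nodes. The distribution of states in all these regimes is exactly the same at every node, and hence independent of the degree, if and only if $k\le n-1-\ell$, where $\ell$ is the number of nodes in the longest isthmus. The probability that $k$ states coexist decays as $e^{-\lambda_k t}$. We prove that $\lambda_k$ is strictly convex in $k$ on every network, and determine exactly which sequences of rates occur. The notion of *influence* is extended to every $k$.

## 1 Introduction

Random copying is one of the simplest ways in which states spread over a network [1]. Hidalgo, Claro and Marquet [2] grouped agents of equal degree into *guilds* and found that the mean-field dynamics reaches a stationary regime in which all guilds have the same distribution of states. Sood and Redner [3] developed a related mean-field theory. Rigorous mean-field limits have since been obtained for large networks that mix rapidly [4–7].

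A finite network eventually reaches consensus, so a stationary regime with several states has to be understood as conditioned on their survival. Such regimes are called quasi-stationary distributions. For two states they have been found on the complete graph [8]. The work closest to ours is that of Ben-Ari, Panzo, Speegle and VandenBerg [9], who treated complete bipartite graphs and related the rate of consensus on a general graph to the meeting of two walkers. For more states, exact solutions exist in well-mixed populations, where the extinction rates are proportional to $k(k-1)$ [10, 11]. On networks, the successive regimes of coexistence have been studied by simulation and approximation [12].

Here we treat every finite strongly connected network, with arbitrary copying rates and any number of states. We classify the stationary regimes and show that the degree independence of [2] holds exactly, node by node, up to a sharp threshold in the number of coexisting states. We also find the law that replaces $k(k-1)$ on general networks. To our knowledge these results, Theorems 1–3, are new. They require no mixing assumption, reversibility or large-network limit.

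We begin with the model, its extinction rates and its solution. We then turn to influence and to the equilibrium distribution, and end with the structural property that sets the threshold.

## 2 The Model

Agents occupy a set $V$ of $n\ge2$ nodes, and agent $x$ copies the state of agent $y\ne x$ at rate $q(x,y)\ge0$. We assume only that the arcs $x\to y$ with $q(x,y)>0$ form a strongly connected network. The rule of [2] corresponds to $q(x,y)=1/(d_x+1)$ for each of the $d_x$ agents known by $x$.

### 2.1 Definitions

Put $q(x)=\sum_{y\ne x}q(x,y)$, and let $Q$ be the matrix with off-diagonal entries $q(x,y)$ and diagonal entries $-q(x)$. Let $G$ be the simple graph obtained by forgetting directions.

A configuration $\xi$ gives each node a state from a finite set, and $\xi_t$ is the configuration at time $t$. Let $T_k$ be the first time at which fewer than $k$ states are present. A *stationary regime of order $k$* is a probability $\nu$ on configurations with at least $k$ states such that
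$$\mathbb P_\nu(\xi_t\in\cdot\mid T_k>t)=\nu\qquad\text{for all }t\ge 0 .$$

An *isthmus* is a path of one or more nodes in $G$ whose nodes are cut vertices, whose edges are bridges, and whose inner nodes have degree two. Let $\ell$ be the largest number of nodes in an isthmus, with $\ell=0$ if $G$ has no cut vertex. A star with at least two leaves has $\ell=1$. Always $\ell\le n-2$, with equality exactly when $G$ is a path.

We use the following parts of Perron–Frobenius theory [13]. Let $L$ be irreducible with nonnegative off-diagonal entries.

* **(PF1)** Its eigenvalue $-\lambda$ of largest real part is real and simple. It is the only eigenvalue with a positive eigenvector. Its left and right eigenvectors $\psi,\varphi$ are positive, and $e^{\lambda t}e^{tL}(a,b)\to\varphi(a)\psi(b)/\sum_c\varphi(c)\psi(c)$.
* **(PF2)** Every eigenvalue of a proper principal submatrix has real part strictly below $-\lambda$.
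* **(PF3)** If the signs of some off-diagonal entries are changed, every eigenvalue still has real part at most $-\lambda$.

### 2.2 Backward Approach

A *pattern* $\zeta$ assigns states to the nodes of a subset $D(\zeta)\subset V$. We picture it as a set of pebbles, each carrying a state, and write $\xi\supset\zeta$ when $\xi$ agrees with $\zeta$ on $D(\zeta)$.

Let a pebble at $x$ jump to $y$ at rate $q(x,y)$. If $y$ is empty, we call the jump a *move*. If $y$ holds a pebble with the same state, the two merge. If it holds a pebble with another state, the whole pattern dies. A configuration contains $\zeta$ after $x$ copies $y$ precisely when it previously contained the pattern produced by this jump. Comparing generators gives the usual duality [1],
$$\mathbb P_\xi(\xi_t\supset\zeta)=\mathbb P_\zeta(\zeta_t\text{ is alive and }\xi\supset\zeta_t).\tag{1}$$

Until two pebbles collide, the set $S$ occupied by $k$ pebbles evolves according to
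$$(L_kf)(S)=\sum_{x\in S,\ y\notin S}q(x,y)\,f(S-x+y)-\sum_{x\in S}q(x)\,f(S).\tag{2}$$

Every move can be undone by further moves, as is known in the study of pebble motion [14]. To see this, take a directed cycle through the arc $x\to y$ and mark the hole at $y$. Repeatedly exchange the marked hole with whatever precedes it on the cycle. Each exchange is a move or leaves the pebbles in place, and the first is the given move. The operation is a bijection of a finite set, so some power of it is the identity.

Thus, for questions of reachability, pebbles may be moved in both directions along the edges of $G$. Transpositions along the edges of a connected graph generate all permutations of its nodes. Hence any occupied set can be turned into any other of the same size, and $L_k$ is irreducible.

Let $-\lambda_k$, $\psi_k$ and $\varphi_k$ be given by (PF1) for $L_k$, with $\sum_S\psi_k(S)=1$. We set $L_0=0$. Then $\lambda_0=\lambda_1=0$ and $\lambda_n=\sum_xq(x)$, and $\psi_1$ is the stationary distribution $\pi$ of $Q$.

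### 2.3 Extinction Rates

We will see in Section 2.4 that $\lambda_k$ is the rate at which coexistence of $k$ states is lost.

**Theorem 1.** *A sequence $\lambda_1,\dots,\lambda_n$ is the sequence of rates of some strongly connected network on $n$ nodes if and only if $\lambda_1=0$ and*
$$0<\lambda_2-\lambda_1<\lambda_3-\lambda_2<\dots<\lambda_n-\lambda_{n-1}.\tag{3}$$

The proof exchanges edges along alternating paths, a classical way of proving log-concavity for matchings [15, 16]. Non-strict inequalities of this kind also follow from the theory of stable polynomials [17]. Strictness comes from an additional observation: the exchange produces two systems of walkers that never occupy the same set.

*Proof of necessity.* It suffices to show that $\lambda_{k-1}+\lambda_{k+1}>2\lambda_k$ for $1\le k\le n-1$. Fix $t>0$, and let $h=t/N$ with $N$ so large that $p=I+hQ$ is nonnegative. A *$j$-family* is a set of $j$ trajectories $(x_0,\dots,x_N)$ that are at distinct nodes at each time. Its weight is the product of $p(x_s,x_{s+1})$ over all steps of all its trajectories. Let $Z_j$ be the total weight of the $j$-families, with $Z_0=1$.

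Form a bipartite graph with vertices $x_s^+$ for $0\le s<N$ and $x_s^-$ for $0<s\le N$, where $x\in V$. It has *step edges* $x_s^+y_{s+1}^-$ of weight $p(x,y)$, and *vacancy edges* $x_s^-x_s^+$ of weight $1$ for $0<s<N$. Call the vertices $x_0^+$ *bottom*, the vertices $x_N^-$ *top*, and the rest *interior*.

Represent a family by the steps it uses and the vacancy edges of the nodes it leaves empty. This is a weight-preserving bijection between $j$-families and matchings that cover all interior vertices and exactly $j$ bottom vertices. Indeed, in such a matching each interior pair $x_s^-,x_s^+$ is covered either by its vacancy edge or by one incoming and one outgoing step.

Let $R$ be the matching of a $(k-1)$-family and $B$ that of a $(k+1)$-family. Their symmetric difference consists of alternating cycles and paths. An end of such a path is covered by only one of the matchings, so it is not interior. A path with both ends at the bottom has even length, so one of its ends is covered by $R$ and the other by $B$. Since $B$ covers more bottom vertices than $R$, some path joins the top to a bottom vertex covered only by $B$.

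Choose one such path by a fixed rule, and exchange its edges between $R$ and $B$. We obtain the matchings $R',B'$ of two $k$-families, with three properties.

1. The product of the weights and the symmetric difference are unchanged.
2. The pair $(R,B)$ can be recovered from $(R',B')$ and the bottom end of the chosen path. That end is one of the $k$ bottom vertices covered by $R'$.
3. The two new families occupy different sets at every time. At times $0$ and $N$, the ends of the path show this. For $0<s<N$, the vacancy edges of time $s$ separate the bottom from the top. The path therefore uses one of them, and the corresponding node is empty in exactly one family.

Consequently
$$Z_{k-1}Z_{k+1}\le k\,Y_k,\tag{4}$$
where $Y_k$ is the total weight of the ordered pairs of $k$-families that never occupy the same set at the same time.

Now let $N\to\infty$. We have $Z_j=\mathbf 1^TA_j^N\mathbf 1$, where $A_j(S,S')$ is the permanent of the submatrix of $p$ with rows $S$ and columns $S'$. Expanding in $h$ gives $A_j=I+hL_j+O(h^2)$. The quantity $Y_k$ is obtained in the same way from the restriction of $A_k\otimes A_k$ to pairs of different sets. Hence (4) becomes
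$$\big(\mathbf 1^Te^{tL_{k-1}}\mathbf 1\big)\big(\mathbf 1^Te^{tL_{k+1}}\mathbf 1\big)\le k\,\mathbf 1^Te^{tH}\mathbf 1,\tag{5}$$
where $H$ is the restriction of $L_k\otimes I+I\otimes L_k$ to pairs of different sets.

The unrestricted matrix is irreducible and has principal eigenvalue $-2\lambda_k$. By (PF2), the right side of (5) is $O(e^{-(2\lambda_k+\delta)t})$ for some $\delta>0$. By (PF1), the left side is asymptotic to a positive multiple of $e^{-(\lambda_{k-1}+\lambda_{k+1})t}$. Letting $t\to\infty$ proves the strict inequality.

*Proof of sufficiency.* Order the nodes, and let $-\gamma_0,\dots,-\gamma_{n-1}$ be the eigenvalues of $Q$. The action of $e^{tQ}$ on the $k$th exterior power has a generator $Q^{[k]}$, whose eigenvalues are $-(\gamma_{i_1}+\dots+\gamma_{i_k})$ with $i_1<\dots<i_k$. Its entries are those of $L_k$, except that the entry $(S,S-x+y)$ is multiplied by $-1$ once for each element of $S$ strictly between $x$ and $y$. On a path with its natural order no signs appear, so $Q^{[k]}=L_k$. This is the Karlin–McGregor formula [18].

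Given a sequence satisfying (3), put $\gamma_0=0$ and $\gamma_j=\lambda_{j+1}-\lambda_j$ for $1\le j<n$. These are $n$ distinct numbers. Write multiplication by the variable in the basis of orthonormal polynomials for the uniform measure on them, with alternating signs. This gives a symmetric tridiagonal matrix $J$ with spectrum $\{\gamma_j\}$ and negative entries next to the diagonal.

By (PF1) applied to $-J$, there is a positive vector $u$ with $Ju=0$. Then $Q(x,y)=-J(x,y)u(y)/u(x)$ defines copying rates on a path and has spectrum $\{-\gamma_j\}$. Its $k$th rate is $\gamma_0+\dots+\gamma_{k-1}=\lambda_k$. ∎

Every network therefore has the same extinction rates as some weighted path. Also, $\lambda_k/(k-1)$ is strictly increasing, so
$$(k-1)\lambda_2<\lambda_k<\frac{k-1}{n-1}\sum_xq(x)\qquad(2<k<n).\tag{6}$$
Neither constant can be improved, because the increments in (3) may be arbitrarily close to each other.

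For a general network, order the $\gamma_j$ by real part. Applying (PF3) to $Q^{[k]}$ gives $\lambda_k\le\operatorname{Re}(\gamma_1+\dots+\gamma_{k-1})$, a form of the familiar comparison between bosons and fermions [19]. In the notation of [2], the matrix $M$ is similar to the stochastic matrix $P_{ij}\rho_j/\Upsilon_i$. If this is irreducible, its eigenvalues other than $1$ thus have real part at most $1-\lambda_2$, with $\lambda_2$ computed on the network of guilds. This quantifies the gap observed numerically in [2].

### 2.4 Analytical Solution

A *$k$-placement* is a pattern of $k$ pebbles with distinct states. Two placements are in the same *class* if moves take one to the other. Each class contains a placement on every $k$-subset of $V$. Hence any two classes of $k$-placements differ by a relabelling of the states.

For a class $C$ and a configuration $\xi$, define
$$w_C(\xi)=\sum_{\zeta\in C,\ \zeta\subset\xi}\psi_k(D(\zeta)),\qquad W_k(\xi)=\sum_Cw_C(\xi)=\sum_{|S|=|\xi(S)|=k}\psi_k(S).\tag{7}$$

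**Theorem 2.** *Fix $1\le k\le n$. There are a constant $c_k>0$ and probabilities $\nu_C$, one for each class of $k$-placements, with the following properties.*

*(a) For every $\xi$ with at least $k$ states, as $t\to\infty$,*
$$\mathbb P_\xi(T_k>t)\sim c_kW_k(\xi)\,e^{-\lambda_kt},\qquad \mathbb P_\xi(\xi_t\in\cdot\mid T_k>t)\to\sum_C\frac{w_C(\xi)}{W_k(\xi)}\,\nu_C .\tag{8}$$

*(b) If $\nu_C(\eta)>0$, then $\eta$ has exactly $k$ states and every $k$-placement contained in $\eta$ lies in $C$. A relabelling $\sigma$ of the states takes $\nu_C$ to $\nu_{\sigma C}$.*

*(c) The stationary regimes of order $k$ are exactly the mixtures of the $\nu_C$.*

*Proof.* We first start the backward process from a placement. On a class $C$ its generator is irreducible. The function $\varphi_k(D(\cdot))$ is a right eigenvector with eigenvalue $-\lambda_k$. The function $\psi_k(D(\cdot))$ is a left eigenvector, because each move into the set $D(\zeta)$ comes from exactly one move into $\zeta$. By (PF1) and (1), for $\zeta\in C$,
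$$e^{\lambda_kt}\,\mathbb P_\xi(\xi_t\supset\zeta)\longrightarrow\frac{\varphi_k(D(\zeta))\,w_C(\xi)}{g}.\tag{9}$$
Here $g=\sum_{\zeta'\in C}\varphi_k(D(\zeta'))\psi_k(D(\zeta'))$, which by relabelling does not depend on $C$.

On patterns with more than $k$ pebbles, the generator is block triangular in the number $j$ of pebbles. The exponential of the $j$th diagonal block has row sums $(e^{tL_j}\mathbf 1)(D(\zeta))$. The eigenvalues of that block therefore have real part at most $-\lambda_j$, which is below $-\lambda_k$ by Theorem 1. So, for some $\delta>0$ and any initial pattern,
$$\mathbb P(\zeta_t\text{ is alive with more than }k\text{ pebbles})=O(e^{-(\lambda_k+\delta)t}).\tag{10}$$

Now start the backward process from a full configuration $\eta$, so that (1) gives $\mathbb P_\xi(\xi_t=\eta)$. A living pattern never loses a state. If $\eta$ has more than $k$ states, (10) therefore shows that this probability is $o(e^{-\lambda_kt})$.

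If $\eta$ has exactly $k$ states, let $\tau$ be the time at which $k$ pebbles remain, with $\tau=\infty$ if the pattern dies first. Put
$$\Phi_C(\eta)=\mathbb E_\eta\big[e^{\lambda_k\tau}\varphi_k(D(\zeta_\tau));\ \tau<\infty,\ \zeta_\tau\in C\big].\tag{11}$$
This is finite by (10). Set $\Phi_C=0$ on all other configurations. In (1), the contribution of $\tau>t$ is negligible by (10). The strong Markov property at $\tau$, (9) and dominated convergence then give
$$e^{\lambda_kt}\,\mathbb P_\xi(\xi_t=\eta)\longrightarrow\frac1g\sum_C\Phi_C(\eta)\,w_C(\xi).\tag{12}$$

Suppose $\Phi_C(\eta)>0$, and let $\zeta\subset\eta$ be a $k$-placement. Follow its $k$ pebbles along a history with $\zeta_\tau\in C$, letting each continue through its mergers. They never meet one another, since the pattern is alive. They therefore make a sequence of moves from $\zeta$ to $\zeta_\tau$, and so $\zeta\in C$.

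Fix $\zeta\in C$ and $\xi\supset\zeta$, and sum (12) over all $\eta\supset\zeta$. By the previous paragraph only the class $C$ contributes. Comparison with (9) gives
$$\sum_{\eta\supset\zeta}\Phi_C(\eta)=\varphi_k(D(\zeta))>0 .$$
Hence $Z=\sum_\eta\Phi_C(\eta)$ is positive. Formula (11) respects relabelling, so $Z$ does not depend on $C$. Parts (a) and (b) follow with $\nu_C=\Phi_C/Z$ and $c_k=Z/g$.

For (c), start from a configuration $\xi$ with $\nu_C(\xi)>0$. By (b), only the class $C$ appears in (8). Thus $e^{\lambda_kt}\mathbb P_\xi(\xi_t\in\cdot\,;T_k>t)$ tends to a positive multiple of $\nu_C$, and the Markov property gives
$$\mathbb P_{\nu_C}(\xi_s\in\cdot\,;T_k>s)=e^{-\lambda_ks}\,\nu_C.\tag{13}$$
Every mixture of the $\nu_C$ is therefore stationary. Conversely, a stationary regime equals its own conditional limit, which by (a) is such a mixture. ∎

## 3 Guild Influence

Theorem 2 also tells us which states survive. We define the *influence of order $k$* of a state $\alpha$ as the limiting probability that it is present, given $T_k>t$. By (7) and (8), it equals
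$$I_k(\alpha)=\frac1{W_k(\xi)}\sum_{\substack{|S|=|\xi(S)|=k\\ \alpha\in\xi(S)}}\psi_k(S).\tag{14}$$
For $k=1$ this is the fixation probability $\pi(\xi^{-1}(\alpha))$. If $\alpha$ initially fills exactly one guild, dividing by the relative size of that guild gives the exact counterpart of the influence in [2].

The same weights give conserved quantities. Since $\psi_k(D(\cdot))$ is a left eigenvector on each class, (1) shows that $e^{\lambda_kt}w_C(\xi_t)$ is a martingale. The case $k=1$ is the known conservation of the weighted abundance of each state [20].

As an example, take a star in which each agent copies a uniformly chosen neighbour at rate $1$. Fix $k<n$ and put $a=(n-k)/(n-1)$. Recording only whether the hub is empty or occupied reduces (2) to
$$\begin{pmatrix}-k&k\\ a&-k\end{pmatrix}.$$
If all initial states are different, we find
$$\lambda_k=k-\sqrt{ka},\qquad I_k(\text{state of the hub})=\frac{\sqrt k}{\sqrt k+\sqrt a}.$$
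For a large star, $\lambda_3/\lambda_2$ tends to $(3-\sqrt3)/(2-\sqrt2)\approx2.16$. This is far from the well-mixed value $3$ and close to the universal lower bound $2$ in (6).

## 4 Equilibrium Distribution

### 4.1 Exact Independence of the Degree

We can now decide when a stationary regime treats all nodes alike.

**Theorem 3.** *Let $1\le k\le n$.*

*(a) If $k\le n-1-\ell$, then under each $\nu_C$ every node holds each of the $k$ surviving states with probability exactly $1/k$. Hence, for every initial configuration with at least $k$ states,*
$$\lim_{t\to\infty}\mathbb P_\xi(\xi_t(x)=\alpha\mid T_k>t)=\frac{I_k(\alpha)}{k}\qquad\text{for all }x\in V.\tag{15}$$

*(b) If $k\ge n-\ell$, then under each $\nu_C$ the distribution of states depends on the node.*

*Proof.* We use the lemma proved in Section 5. It says that in case (a) every pebble of a $k$-placement can be brought to every node, while in case (b) some pebble cannot reach some node.

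(a) Choose a node $z$ that is not a cut vertex, such as a leaf of a spanning tree, and a $k$-set $S$ containing $z$. Let $\alpha$ be a state of the class $C$, and bring its pebble to $z$. Since $G-z$ is connected, the other pebbles can then be moved onto $S-z$. Thus $C$ contains a placement $\zeta_\alpha$ on $S$ with $\zeta_\alpha(z)=\alpha$.

For two states $\alpha,\beta$ of $C$, the relabelling $\sigma=\zeta_\beta\circ\zeta_\alpha^{-1}$ takes $\alpha$ to $\beta$. It also takes one element of $C$ to another, so $\sigma C=C$. By Theorem 2(b) it preserves $\nu_C$. Therefore $\nu_C(\eta(x)=\alpha)=\nu_C(\eta(x)=\beta)$ at every node $x$, and the common value is $1/k$. Equation (15) follows from (8) and (14).

(b) There are a state $\alpha$ of $C$ and a node $x$ such that no placement in $C$ has $\alpha$ at $x$. If $\nu_C(\eta)>0$ and $\eta(x)=\alpha$, we could complete $x$ to a $k$-placement contained in $\eta$, contradicting Theorem 2(b). So $\alpha$ has probability zero at $x$. It is always present somewhere, so it has positive probability at another node. ∎

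In particular, on a network with no cut vertex, (15) holds for every $k<n$. When we condition only on the absence of consensus, so that $k=2$, it holds on every network except a path. In that case the proof gives a single class for each pair of states, whereas a path has two. The two-state model therefore has a unique quasi-stationary distribution if and only if $G$ is not a path.

Beyond the threshold, even independence of the degree can fail. On a path with three surviving states, the nodes of degree one never hold the middle state.

### 4.2 Single Realizations

Theorem 3 concerns probabilities. When the network mixes rapidly, a standard coupling argument shows that guilds also agree within a single realization.

For a probability $\mu$ on $V$, let $\rho_\mu(\eta)$ be the vector with entries $\mu(\eta^{-1}(\alpha))$. If $\mu$ is uniform on a guild, this is the guild's distribution of states. Let $d(s)=\max_x\|e^{sQ}(x,\cdot)-\pi\|_{\rm TV}$. Let $m_\mu(s)$ be the probability that two independent $Q$-walkers, each started from $\mu$, meet during $[0,s]$.

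**Proposition.** *If $\varepsilon=k\,d(s)+k\sqrt{2m_\pi(s)}<1$, then every stationary regime $\nu$ of order $k$ satisfies*
$$\mathbb E_\nu\|\rho_\mu-\rho_\pi\|_2^2\le\frac{\big(\sqrt2\,d(s)+\sqrt{m_\mu(s)}+\sqrt{m_\pi(s)}\big)^2}{1-\varepsilon}.\tag{16}$$

*Proof.* Start from a fixed configuration. The ancestral lines of two nodes can be coupled with independent walkers until they meet. The sum of the variances of the entries of $\rho_\mu(\xi_s)$ is therefore at most $m_\mu(s)$, and likewise for $\pi$. The means of $\rho_\mu(\xi_s)$ and $\rho_\pi(\xi_s)$ differ by at most $d(s)$ in total variation, and so by at most $\sqrt2\,d(s)$ in Euclidean norm. By Minkowski's inequality, the numerator of (16) bounds $\mathbb E_\xi\|\rho_\mu(\xi_s)-\rho_\pi(\xi_s)\|_2^2$ for every $\xi$. By (13), it remains to prove that $e^{-\lambda_ks}\ge1-\varepsilon$.

Put $\delta=k\sqrt{m_\pi(s)/2}$, so that $\delta<1/2$. Call a $k$-tuple of nodes *good* if independent walkers started there collide during $[0,s]$ with probability at most $\delta$. By Markov's inequality, the other tuples have $\pi^{\otimes k}$-measure at most $\binom k2m_\pi(s)/\delta\le\delta$. From a good tuple, the walkers avoid each other and end at a good tuple with probability at least $1-2\delta-k\,d(s)=1-\varepsilon$. They thus avoid each other up to time $js$ with probability at least $(1-\varepsilon)^j$. Letting $j\to\infty$ gives the claim. ∎

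If all $q(x)\le1$, counting the expected number of collisions gives $m_\pi(s)\le(1+2s)\max_x\pi(x)$. Also, $m_\mu\le b^2m_\pi$ whenever $\mu\le b\pi$. For the rule of [2] on bounded-degree expanders, we may take $s$ of order $\log n$. Guilds containing a fixed positive fraction of the agents then differ by $O(\sqrt{\log n/n})$ in root mean square. This holds uniformly for $k$ up to a small constant times $\sqrt{n/\log n}$.

## 5 Network Structure

The threshold in Theorem 3 is that of a sliding-pebble puzzle on $G$. The criterion below belongs to the theory of Kornhauser, Miller and Spirakis [21]; see also [22]. We include a proof for completeness.

**Lemma.** *Consider a $k$-placement, with $r=n-k$ holes. If $r>\ell$, every pebble can be brought to every node. If $r\le\ell$, some pebble cannot reach some node.*

*Proof.* Suppose first that $r\le\ell$. If $r=0$, nothing moves. Otherwise there is an isthmus $v_1,\dots,v_r$. The remaining nodes split into nonempty sets $V_-$ and $V_+$, joined to the rest of $G$ only through $v_1$ and $v_r$ respectively. Note that $k=|V_-|+|V_+|$.

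Call $|V_-|$ of the pebbles *left* and the other $|V_+|$ *right*. We can choose them so that all pebbles in $V_-$ are left, all pebbles in $V_+$ are right, and left pebbles precede right ones along the isthmus. These properties could be broken only by a right pebble entering $V_-$ or a left pebble entering $V_+$. But if a right pebble is at $v_1$, all left pebbles are in $V_-$, which is then full. The same holds at the other end. So no left pebble ever reaches $V_+$.

Suppose now that $r>\ell$. It is enough to bring a tagged pebble from a node $x$ to any neighbour $y$. While the tagged pebble stays at $x$, holes can be rearranged freely within each component of $G-x$. If the component of $y$ has a hole, we are done, so assume it is full.

We look for a path $x=v_1,\dots,v_j$ and two further neighbours $u,u'$ of $v_j$, all outside the component of $y$, such that $v_2,\dots,v_j,u,u'$ can be emptied simultaneously. Given these, move the tagged pebble to $u$. Then move the pebble at $y$ along the path to $u'$, and bring the tagged pebble back along the path to $y$.

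If two components of $G-x$ have holes, take $j=1$ with $u$ and $u'$ in these two components. Otherwise all $r$ holes lie in one component $K$, so $|K|\ge r$. Start from $v_1=x$. As long as $v_i$ has exactly one neighbour in $K\setminus\{v_1,\dots,v_i\}$, call it $v_{i+1}$. Let $v_j$ be the last node obtained.

For each $i\le j$, the set $K\setminus\{v_1,\dots,v_i\}$ is joined to the rest of $G$ only through $v_i$, and it is nonempty when $i\le r$. If $j\ge r$, then $v_1,\dots,v_r$ is therefore an isthmus, contrary to $r>\ell$. Hence $j<r$.

The node $v_j$ then has at least one neighbour in $K\setminus\{v_1,\dots,v_j\}$. Since the construction stopped, it has at least two, which we take as $u$ and $u'$. The nodes $v_2,\dots,v_j,u,u'$ are $j+1\le r$ nodes of $K$, so they can all be emptied. ∎

The number $\ell$ depends only on $G$. Directions and copying rates affect the influences and the extinction rates, but they do not affect the threshold.

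## 6 Conclusion

By following patterns backward in time, we classified the stationary regimes of random copying on every finite strongly connected network. For each $k$ there is one extreme regime per class of $k$-placements, and the initial configuration enters only through the weights (7). These weights extend influence and its conservation law to any number of coexisting states.

The degree independence found at mean-field level in [2] is exact, and holds for individual nodes, whenever $k\le n-1-\ell$. For larger $k$, the distribution of states depends on the node in every extreme regime.

The extinction rates start at zero, increase and are strictly convex, and they obey no other universal constraint. The convergence in Theorem 2 is for a fixed network. We have not bounded its speed uniformly in the size of the network.
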